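\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{classthm}{Theorem on Topological Classes}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\OO}{\mathcal O}
\newcommand{\opR}{\mathcal R}
\newcommand{\Acc}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Statistical Behavior of Lorenz Maps]{The Statistical Behavior of Infinitely Renormalizable Lorenz Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attractor of an infinitely renormalizable Lorenz map of monotone type carries at most two ergodic measures. The empirical measures of a typical orbit therefore accumulate on a part of the segment joining them. We show that every closed subsegment occurs, in every monotone family. In particular, the physical measure may exist without being ergodic, and typical orbits may oscillate through all invariant measures of the attractor. The renormalization types of the examples can be kept below any sequence with summable reciprocals, and this is optimal. The main tool is a law of large numbers which is uniform in the position of the critical point. When the critical points of the renormalizations tend to the boundary, the statistics is governed by a $\beta$--transformation.
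\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Lorenz maps are interval maps with two increasing branches and one discontinuity. They arise from return maps of three-dimensional flows with a saddle. We consider the contracting case, where the discontinuity is a critical point of real order $\alpha>1$. The statistical behavior of an orbit is recorded by its empirical measures
\[
 \mathcal E_t(x)=\frac1t\sum_{i=0}^{t-1}\delta_{f^i(x)}
\]
and by the set $\Acc(x)$ of their weak-$\star$ accumulation points. The map has a physical measure $\mu$ if $\Acc(x)=\{\mu\}$ for Lebesgue almost every $x$.

An infinitely renormalizable unimodal map has a uniquely ergodic attractor, and hence a physical measure. So does an infinitely renormalizable Lorenz map with bounded geometry, see \cite{MW1,JW}. In general, the attractor of a Lorenz map of monotone type $\{(a_n,b_n)\}$ may carry two ergodic measures $\mu^-$ and $\mu^+$. Its invariant probability measures are then
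\[
 \mu_\theta=(1-\theta)\mu^-+\theta\mu^+,\qquad \theta\in[0,1].
\]
Martens and Winckler \cite{MW2} used this to find infinitely renormalizable maps without a physical measure. Their proof applies to analytic monotone families close to the standard family. It lets $a_n$ and $b_n$ grow at an unspecified rate, and it shows that the frequency of visits to one side of the critical point has lower limit at most $1/4$ and upper limit at least $3/4$. It does not identify $\Acc(x)$.

We determine which sets $\Acc(x)$ occur, and how slowly the types may grow. The family need not be analytic or close to standard maps.

\begin{mainthm}
Let $\Theta\subset[0,1]$ be a nonempty closed interval, possibly a point, and let $M_n$ be positive integers with $\sum 1/M_n<\infty$. Every monotone Lorenz family contains uncountably many infinitely renormalizable maps, of monotone types with $a_n,b_n\le M_n$ for all large $n$, such that:
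\begin{enumerate}
\item the map is ergodic and has a minimal Cantor attractor of Hausdorff dimension zero, which carries exactly two ergodic measures;
\item $\Acc(x)=\{\mu_\theta:\theta\in\Theta\}$ for Lebesgue almost every $x$.
\end{enumerate}
\end{mainthm}

For monotone types this is optimal in two respects, see Lemma~\ref{measures}. If there are two ergodic measures, then the typical set $\Acc(x)$ is always a closed subsegment. If $\sum 1/M_n=\infty$, then every map with $a_n,b_n\le M_n$ for large $n$ has a uniquely ergodic attractor and a physical measure.

The choice $\Theta=[0,1]$ gives the largest possible oscillation. The choice $\Theta=\{\theta\}$ with $0<\theta<1$ gives a map which is ergodic for Lebesgue measure but whose physical measure is not ergodic. Oscillating empirical measures are known for quadratic maps \cite{HK}, and for maps with several neutral fixed points (see \cite{CS} and its references). In those examples the attractor is not a minimal set.

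Our proof selects a combinatorial type and never perturbs a parameter. As a result it also describes entire topological classes. Let $\kappa_\alpha>0$ be the mean digit of the expansion in base $\alpha$ of a Lebesgue typical number. For integer $\alpha$ it equals $(\alpha-1)/2$.

\begin{classthm}
Let $f$ be any infinitely renormalizable Lorenz map, of any exponent $\alpha>1$, of monotone type $\{(a_n,b_n)\}$.
\begin{enumerate}
\item If $a_n=b_n$ for all $n$ and $\sum1/a_n<\infty$, then $f$ has a non-ergodic physical measure $\mu_\theta$, and $\theta/(1-\theta)\in\{1,\kappa_\alpha,1/\kappa_\alpha\}$.
\item If $(a_n,b_n)=(4^{10^n},2^{10^n})$, then $f$ has two ergodic measures on its attractor, and $\Acc(x)=\{\mu_\theta:0\le\theta\le1\}$ for almost every $x$.
\end{enumerate}
\end{classthm}

Both theorems follow from an asymptotic formula for $\mathcal E_t(x)$, Theorem~\ref{formula}. That formula requires $a_n$ and $b_n$ to grow and not to be too unbalanced. We do not treat non-monotone types, and we keep the usual assumption on the Schwarzian derivative.

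From \cite{MW2} we take the idea that the ratio of the two return times decides which ergodic measure an orbit follows. There the critical points of the renormalizations are steered one at a time in the parameter plane. Here we let them tend to $0$ and $1$ alternately. This degeneration was found, for stationary types, in \cite{MW3}. It turns out to simplify the statistics. In logarithmic coordinates a map with its critical point near the boundary is close to $\xi\mapsto\alpha\xi\bmod1$, whatever family it came from.

Notation and the invariant measures are the subject of \S\ref{prelim}. In \S\ref{bounds} we prove real bounds for every map with $a_n,b_n\to\infty$. The earlier bounds for long types in \cite{MW2,MW3} ask that the types be long in terms of the distortion of the map. The critical point is followed in \S\ref{critpts}. The uniform law of large numbers is proved in \S\ref{onelevel}. In \S\ref{construc} the levels are put together and the examples are constructed.

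\section{Invariant Measures and Preliminaries}\label{prelim}

\subsection{Lorenz maps}

Fix $\alpha>1$ and put $\beta=1-1/\alpha$. As in \cite{MW2}, a \emph{Lorenz map} with critical point $c=\crit(f)\in(0,1)$ is a map of $[0,1]$ of the form
\[
 f(x)=\Phi_-(-|x-c|^\alpha)\ \text{ for }x<c,\qquad
 f(x)=\Phi_+(|x-c|^\alpha)\ \text{ for }x>c .
\]
Here $\Phi_\pm$ are increasing $C^3$ diffeomorphisms from closed intervals onto $[0,1]$, with Schwarzian derivative $S\Phi_\pm\le0$. The fixed points of $f$ are exactly $0$ and $1$. The critical values $u=f(c-)$ and $w=f(c+)$ satisfy $w<c<u$. An orbit which hits $c$ may be continued with either value.

With $\Psi_\pm=\Phi_\pm^{-1}$, the inverse branches are
\[
 h_-=c-|\Psi_-|^{1/\alpha}\ \text{ on }[0,u],\qquad
 h_+=c+\Psi_+^{1/\alpha}\ \text{ on }[w,1].
\]
We write $y_j=h_-^j(c)$ and $z_j=h_+^j(c)$. The \emph{nonlinearity} of a diffeomorphism is $Nh=D^2h/Dh$, and we put $\nl(f)=\max_\pm\sup_{[0,1]}|N\Psi_\pm|$. The \emph{full standard map} $Q_c$ has $\nl=0$, $u=1$ and $w=0$. Arguments ``by symmetry'' refer to conjugation by $x\mapsto1-x$.

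The hyperbolic length of $I=[x,y]$ in $T=(A,B)$ is
\[
 [I:T]=\log\frac{(y-A)(B-x)}{(x-A)(B-y)} .
\]
We use the following standard facts \cite{MS}. Let $h$ be an increasing diffeomorphism on $T$. Then $Sh\ge0$ if and only if $(Dh)^{-1/2}$ is concave. This property is preserved by composition, and it holds for $\Psi_\pm$ and $h_\pm$. It implies $[h(I):h(T)]\le[I:T]$ and the Koebe estimate $|Nh(x)|\le2/\dist(x,\partial T)$.

\subsection{Renormalization}

A Lorenz map $f$ is \emph{$(a,b)$--renormalizable}, $a,b\ge1$, if there is an interval $C=[p,q]$ around $c$ with two properties. The first-return map to $C$, rescaled to $[0,1]$, is a Lorenz map $\opR f$. The half $C^-=[p,c)$ makes $a$ visits to the right of $c$ and then returns, and $C^+=(c,q]$ makes $b$ visits to the left of $c$ and then returns. In this case
\begin{equation}\label{comb}
 p=h_-h_+^a(p),\quad q=h_+h_-^b(q),\quad w<y_b\le y_1<p<q<z_1\le z_a<u .
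\end{equation}
The \emph{gaps} $G^-=[h_-(q),p]$ and $G^+=[q,h_+(p)]$ are adjacent to $C$. The orbit of $C$ avoids their interiors.

The map has \emph{(monotone) type} $\{(a_n,b_n)\}_{n\ge1}$ if $\opR^{n-1}f$ is $(a_n,b_n)$--renormalizable for all $n$. From now on infinitely renormalizable maps are of this kind. We write
\[
 m_n=\min\{a_n,b_n\},\qquad c_n=\crit(\opR^nf).
\]
A type is \emph{tempered} if $\sum(a_n+b_n)e^{-\gamma m_n}<\infty$ for every $\gamma>0$.

\subsection{Families of maps}

We refer to \cite{MM,MW2} for the definition of a monotone family. Only two of its properties are used.
\begin{enumerate}
\item[(F1)] The family contains a map of every type $\{(a_n,b_n)\}_{n\ge1}$.
\item[(F2)] There is $B\ge1$ with $Df(x)\le B|x-c|^{\alpha-1}$ for all its members.
\end{enumerate}
Property (F1) follows from the theorem of Martens and de Melo that monotone families are full, that is, they realize all combinatorics \cite[Theorem 1.6]{MM}. Property (F2) follows from continuity of the family and compactness of the parameter set. The Main Theorem holds for every set of Lorenz maps of exponent $\alpha$ with these two properties.

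\subsection{Covers}

Let $f$ be infinitely renormalizable, with return intervals $[0,1]=C_0\supset C_1\supset\cdots$. Let $f_n$ be the first-return map to $C_n$, not rescaled. The return times of the halves $C_n^\pm$ satisfy $T_0^\pm=1$ and
\[
 T^-_{n+1}=T_n^-+a_{n+1}T_n^+,\qquad T^+_{n+1}=T_n^++b_{n+1}T_n^- .
\]
So $T_n^\pm\ge2^n$. Put $T_n=T_n^-+T_n^+$. The closures of the intervals $f^i(C_n^\pm)$, $0\le i<T_n^\pm$, are the \emph{intervals of level $n$}. They have disjoint interiors. Let $\Lambda_n^\pm$ be the unions of the two cycles, and let $\OO_f=\bigcap_n(\Lambda_n^-\cup\Lambda_n^+)$.

Let $t_n(x)\ge0$ be the first-entry time of $x$ to $C_n$. We use the following known fact, see \cite[Lemma 2.4]{MW2} and \cite{MW1}. The time $t_n$ is finite almost everywhere, and its domain is a union of intervals with disjoint interiors, each mapped monotonically onto $C_n$ by the first-entry map. We call these intervals \emph{entry domains}.

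If $f$ satisfies the bound in (F2), then
\[
 |C_n^\pm|\le|f^{T_n^\pm}(C_n^\pm)|\le B^{T_n}|C_n^\pm|^\alpha .
\]
Hence
\begin{equation}\label{crude}
 |C_n^\pm|\ge B^{-T_n/(\alpha-1)} .
\end{equation}

\subsection{Measures}

Let $\|\cdot\|$ be the norm on signed measures dual to the functions bounded by $1$ with Lipschitz constant at most $1$. It metrizes weak-$\star$ convergence of probability measures. Let $\mu_n^\pm$ be the invariant probability measure on the periodic orbit of the outer endpoint of $C_n^\pm$. The intervals of level $n$ have total length at most $1$, so
\begin{equation}\label{block}
 \Bigl\|\sum_{i<T_n^\pm}\delta_{f^i(x)}-T_n^\pm\mu_n^\pm\Bigr\|\le1,\qquad x\in C_n^\pm .
\end{equation}
Put $\eps_n^\pm=T_n^\pm/T_{n+1}^\pm$. The next lemma is a version of the description of invariant measures in \cite{GM,MW2}. We include a proof because we need it without any geometric assumption.

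\begin{lem}\label{measures}
Let $f$ be infinitely renormalizable.
\begin{enumerate}
\item Suppose $\sum(\eps_n^-+\eps_n^+)=\infty$. This is the case if $\sum(a_nb_n)^{-1/2}=\infty$. Then $\OO_f$ carries exactly one invariant probability measure, and it is physical.
\item Otherwise the limits $\mu^\pm=\lim\mu^\pm_{2n}=\lim\mu^\mp_{2n+1}$ exist, are distinct, and are the only ergodic measures on $\OO_f$. For almost every $x$ the set $\Acc(x)$ is a closed subsegment of $[\mu^-,\mu^+]$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $a_{n+1}b_{n+1}\eps_n^-\eps_n^+=(1-\eps_n^-)(1-\eps_n^+)$. This gives the sufficient condition in (1), and also $\eps_n^-+\eps_n^+\le1$. By \eqref{block},
\begin{equation}\label{recmu}
 \|\mu_{n+1}^\pm-\eps_n^\pm\mu_n^\pm-(1-\eps_n^\pm)\mu_n^\mp\|\le2^{-n}.
\end{equation}
Also by \eqref{block}, if $x$ enters $C_n$ then $\Acc(x)$ lies within $2^{-n}$ of the segment $[\mu_n^-,\mu_n^+]$. This holds for all $n$ if $x$ is typical or belongs to $\OO_f$.

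For $k>n$ each interval of level $n$ has $\mu_k^\pm$--measure at most $2^{-n}$. So every accumulation point of the $\mu_k^\pm$ has no atoms. It is therefore invariant, and it is carried by $\OO_f$.

By \eqref{recmu},
\[
 \|\mu_{n+1}^+-\mu_{n+1}^-\|\le(1-\eps_n^--\eps_n^+)\|\mu_n^+-\mu_n^-\|+2^{1-n}.
\]
In case (1) the segments shrink to a point, and the claim follows from the Ergodic Theorem.

In case (2) the limits exist by \eqref{recmu}. Counting visits gives $\mu^\pm(\Lambda_{2n}^\pm)\ge1-\sum_{k\ge2n}(\eps_k^-+\eps_k^+)$. The sets $\Lambda_{2n}^-$ and $\Lambda_{2n}^+$ have a finite intersection, so $\mu^-\ne\mu^+$. By the Ergodic Theorem every ergodic measure on $\OO_f$ lies in $[\mu^-,\mu^+]$. So this segment consists of all invariant probability measures on $\OO_f$, and its endpoints are the ergodic ones. Finally, $\Acc(x)$ is compact and connected, because $\|\mathcal E_{t+1}(x)-\mathcal E_t(x)\|\to0$.
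\end{proof}

\section{The Geometry of the Renormalizations}\label{bounds}

\subsection{Real bounds}

The point of the next proposition is that $N_0$ depends only on $\alpha$.

\begin{prop}\label{real}
There are $N_0$ and $\gamma>0$, depending only on $\alpha$, with the following property. Given $B$, $n_0\ge1$ and the first $n_0$ types, there is $N\ge N_0$ such that, if $f$ satisfies the bound in \textup{(F2)} and $m_k\ge N_0$ for all $k>n_0$, then
\[
 |C_n|\le e^{-\gamma m_n}\min_\pm|C_{n-1}^\pm|,\qquad \nl(\opR^nf)\le4e^{-\gamma m_n}
\]
for every $n\ge n_0+2$ with $m_{n-1},m_n\ge N$.
\end{prop}

\begin{proof}
Translate $c$ to $0$. Write $C_n=[-l_n,r_n]$, and let $u_n>0>-v_n$ be the critical values of $f_n$. Denote its inverse branches by $h_{n,\pm}=\pm|\Psi_{n,\pm}|^{1/\alpha}$. Then
\[
 \Psi_{n+1,-}=\Psi_{n,-}\circ h_{n,+}^{a_{n+1}},\qquad
 \Psi_{n+1,+}=\Psi_{n,+}\circ h_{n,-}^{b_{n+1}} .
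\]
So for $n\ge1$ both $\Psi_{n,\pm}$ extend, with nonnegative Schwarzian derivative, to $(-v_{n-1},u_{n-1})\supset C_n$. By \eqref{comb}, the extension $h_{n,+}=h_{n-1,+}h_{n-1,-}^{b_n}$ maps $(-v_n,u_{n-1})$ into $(0,u_{n-1})$. We measure the lack of space around $C_n$ by
\[
 X_n=\max\Bigl\{\frac{l_n}{u_{n-1}},\frac{r_n}{v_{n-1}}\Bigr\},\qquad
 Y_n=\max\Bigl\{\log\frac{v_{n-1}}{v_{n-1}-l_n},\log\frac{u_{n-1}}{u_{n-1}-r_n}\Bigr\}.
\]
The interval $f_{n-1}(C_n^-)$ lies in $[r_n,u_{n-1}]$ and has length at least $B^{-T_n}l_n$. With \eqref{crude} and symmetry, this bounds $X_{n_0}$ and $Y_{n_0}$ in terms of the given data.

Fix $n\ge n_0$ and abbreviate
\[
 U=u_{n-1},\quad u=u_n,\quad v=v_n,\quad l=l_{n+1},\quad a=a_{n+1}.
\]
Let $I_0=[-l,u_{n+1}]$ and $I_k=h_{n,+}^k(I_0)$. The intervals $I_1,\dots,I_a$ have disjoint interiors and are ordered from left to right in $(0,u]$. The last one is the closure of $f_n(C_{n+1}^-)$. Put
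\[
 e_k=[I_k:(0,U)],\qquad e_k'=[I_k:(-v,U)],\qquad \sigma=\frac{u(U+v)}{U(u+v)}<1 .
\]
The map $\Psi_{n,-}$ sends $I_a$ onto $[-l^\alpha,0]$, and $\Psi_{n,-}(0)>-v^\alpha$. Hence
\begin{equation}\label{ea}
 -\log\bigl(1-(l/v)^\alpha\bigr)\le e_a .
\end{equation}

\emph{Step 1: $X_n$ is bounded.} We have $e_{k+1}\le e'_k$. The ratio of the hyperbolic densities of $(-v,U)$ and $(0,U)$ at $x$ is $\frac{x(U+v)}{U(x+v)}$, which is at most $\sigma$ on $(0,u]$. So $e_k'\le\sigma e_k$ for $1\le k\le a$. Moreover,
\[
 \sum_{k=1}^{a-1}e_k'\le\bigl[[0,u]:(-v,U)\bigr]=-\log(1-\sigma).
\]
Therefore $e_a\sum_{j=0}^{a-2}\sigma^{-j}\le-\log(1-\sigma)$. By the inequality of arithmetic and geometric means, and then Chebyshev's integral inequality,
\[
 e_a\le\frac{\sigma^{a/2-1}}{a/2}\log\frac1{1-\sigma}
 \le\int_0^\sigma\frac{x^{a/2-1}}{1-x}\,dx\le-\log(1-\sigma^{a/2}).
\]
If $N_0\ge4\alpha$, then \eqref{ea} gives $l/v\le\sigma^2$. Put $s=u/U<1$ and $t=v/U\le X_n$. Then $\sigma=s(1+t)/(s+t)$, and
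\begin{equation}\label{lu}
 \frac lu\le\frac{st(1+t)^2}{(s+t)^2}\le\max\{t,1\},\qquad
 \frac lu\le(1+t)\sqrt{\frac lv}.
\end{equation}
For the first bound use $(s+t)^2-s(1+t)^2=(1-s)(t^2-s)$ if $t\ge1$, and $4st\le(s+t)^2$ if $t\le1$. By symmetry $X_{n+1}\le\max\{X_n,1\}$. So $X_n\le X:=\max\{X_{n_0},1\}$ for all $n\ge n_0$.

\emph{Step 2: $Y_n$ is bounded.} Let $y=\log\frac v{v-l}$. By \eqref{ea}, $y\le e_a+\log\alpha$. The root map $(0,U^\alpha)\to(0,U)$ has hyperbolic derivative $\frac{1-x^\alpha}{\alpha(1-x)}$ at the point with image $xU$. For $x\le\frac12$ this is at most some $\vartheta=\vartheta(\alpha)<1$. Let $k=\lfloor a/2\rfloor$.

If $I_k\subset(0,U/2]$, then
\begin{equation}\label{case1}
 e_a\le\vartheta^ke_0'\le\vartheta^k\bigl(y+\log(2(1+X)^2)\bigr).
\end{equation}
Here we used $u_{n+1}\le Xv$, $l\le XU$ and $u_{n+1}\le U/2$.

Otherwise $I_{k+1},\dots,I_a$ lie in $[U/2,u]$. As the $e_j$ decrease,
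\begin{equation}\label{case2}
 e_a\le\frac2a\log\frac u{U-u}\le\frac2aY_n .
\end{equation}
Take $N_0$ so large that $\vartheta^k\le\frac12$. In both cases
\[
 y\le\max\bigl\{Y_n,\ \log(2\alpha^2(1+X)^2)\bigr\}.
\]
With symmetry, this shows that $Y_n$ is bounded for $n\ge n_0$.

\emph{Step 3: the space grows.} By \eqref{ea}, \eqref{case1} and \eqref{case2}, we have $l_{n+1}\le v_n/2$ and $r_{n+1}\le u_n/2$ whenever $n\ge n_0$ and $m_{n+1}\ge N$, for a suitable $N$. So if $n>n_0$ and $m_n\ge N$, then $u\le r_n\le U/2$, and \eqref{case1} applies. Then $l/v$ is exponentially small in $a$, and by \eqref{lu} so is $l/u$. Put $\gamma=|\log\vartheta|/(8\alpha)$ and increase $N$. If also $m_{n+1}\ge N$, we obtain
\[
 |C_{n+1}|\le e^{-\gamma m_{n+1}}\min\{u_n,v_n\}.
\]
The first assertion follows, and the Koebe estimate on $(-v_n,u_n)$ gives the second.
\end{proof}

\subsection{Tame maps}

Call an $(a,b)$--renormalizable map $g$ \emph{$\delta$--tame} if
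\[
 a,b\ge1/\delta,\qquad \nl(g),\ \nl(\opR g)\le\delta,\qquad |C|\le\delta\min\{c,1-c\}.
\]
Nothing is assumed about the position of $c$. By Proposition~\ref{real}, if $m_n\to\infty$ then $\opR^nf$ is $\delta_n$--tame with $\delta_n\to0$. Put
\[
 L=-\log\min\{c,1-c\}\ge\log2 .
\]

From here on $\delta$ is small in terms of $\alpha$. The letters $K$ and $\gamma$ denote positive constants which depend only on $\alpha$ and may change from line to line. The symbol $\asymp$ means equality up to such factors.

We may write
\[
 h_-(x)=c-c\bigl(1-\chi_-(\tfrac xu)\bigr)^{1/\alpha},\qquad
 h_+(x)=c+(1-c)\,\chi_+\bigl(\tfrac{x-w}{1-w}\bigr)^{1/\alpha},
\]
where $\chi_\pm$ are diffeomorphisms of $[0,1]$ with $|N\chi_\pm|\le\delta$. Integrating the bound $|N\chi|\le\delta$ gives, for any diffeomorphism $\chi$ which satisfies it,
\begin{equation}\label{slope}
 \Bigl|\frac{D\chi(x)}{\chi(x)-\chi(y)}-\frac1{x-y}\Bigr|\le\delta .
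\end{equation}
In particular $\chi_\pm(x)\ge x^{1+\delta}$. Estimates close to those of the next lemma appear in \cite{MW3}.

\begin{lem}\label{tame}
There is $\lambda=\lambda(\alpha)<1$ such that the following hold for every $\delta$--tame map with $c\le\frac12$, where $\bar c=c^{(1+\lambda)/2}$.
\begin{enumerate}
\item $y_{j+1}\le c^\gamma y_j$ for $j\ge0$, and $h_+(x)\ge x^\lambda$ on $[c/2,1]$. Hence $w\le c^{1+\gamma b}$, $z_j\ge c^{\lambda^j}$ and $u\ge c^{\lambda^a}$.
\item $h_-(x)\asymp cx/u$ on $[0,u]$, and $Dh_-\asymp y_1/c$ on $[0,\bar c]$.
\item $\log(c/y_1)\asymp L$, $q<\bar c$, $\log(h_+(p)/\bar c)\ge\gamma L$ and $|G^\pm|\ge\gamma c$.
\item $|C^\pm|\ge e^{-K(a+b)L}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=1-y_1/c$. Since $w<y_1$, we have $z_1-c\ge\gamma cs^{1/\alpha}$. Since $u>z_1$, we have $s\ge\gamma(1-c/z_1)^{1/\alpha}$. So $s\ge\gamma s^{1/\alpha^2}$, that is, $s\ge\gamma$. For $j\ge1$ it follows that
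\[
 y_{j+1}/c\le1-(1-e^\delta y_j/c)^{1/\alpha}\le(1-\gamma)y_j/c .
\]
In particular $w\le(1-\gamma)^bc$. By \eqref{slope}, on $[c/2,1]$,
\begin{equation}\label{elast}
 \frac{xDh_+}{h_+}\le\frac{xDh_+}{h_+-c}\le\frac1\alpha\Bigl(\frac x{x-w}+\delta\Bigr)\le\lambda<1 .
\end{equation}
As $h_+(1)=1$, this gives $h_+(x)\ge x^\lambda$, and so $u\ge c^\lambda$.

Now (2) follows from the formula for $h_-$, because $\bar c/u\le1-\gamma$. It gives $y_{j+1}\le Kc^{1-\lambda}y_j$. Together with $y_{j+1}\le(1-\gamma)y_j$ this proves (1). Statement (3) follows from (1), (2) and $|C|\le\delta c$. For (4), use $Dg\le K/c$ and $|g(C^\pm)|\le K(|C^\pm|/c)^\alpha$, and argue as for \eqref{crude}.
\end{proof}

\subsection{The attractor}

\begin{prop}\label{attractor}
Let $m_n\to\infty$. Then the distortion of the first-entry maps to $C_n$ tends to $1$, uniformly over the entry domains. The map $f$ is ergodic and has no wandering intervals. The set $\OO_f$ is a minimal Cantor set, and it is the limit set of almost every orbit. If the type is tempered, then $\OO_f$ has Hausdorff dimension zero.
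\end{prop}

\begin{proof}
The argument is standard, compare \cite{MW1,MW3}. Let $f^e:I\to C_{n+1}$ be a branch of the first-entry map, and consider its maximal monotone extension. An endpoint of the extension other than $0$ or $1$ hits $c$ at a time $i<e$. Since $f^i(I)$ avoids the interior of $C_{n+1}$, the image of the extension contains a forward image of $C^\pm_{n+1}$ on that side of $C_{n+1}$. So it covers both gaps of $f_n$.

By Proposition~\ref{real} and Lemma~\ref{tame}(3), these gaps are longer than $C_{n+1}$ by a factor of at least $e^{\gamma m_{n+1}}/K$. The Koebe estimate gives the first claim. Apply the same extension to $f_n$ in place of $f$. It shows that the entry domains to $C_{n+1}$ inside $C_n$ have length at most $Ke^{-\gamma m_{n+1}}|C_n|$. So the maximal length $\eta_n$ of an entry domain to $C_n$ satisfies
\[
 \eta_{n+1}\le Ke^{-\gamma m_{n+1}}\eta_n
\]
for large $n$. In particular $\eta_n\to0$.

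Let $E$ be a completely invariant set of positive measure. The entry domains around a typical density point of $E$ show that $|E\cap C_n|/|C_n|\to1$. This cannot hold for both $E$ and its complement, so $f$ is ergodic. The endpoints of the entry domains are dense and eventually periodic, and they do not belong to $\OO_f$. So there are no wandering intervals, and $\OO_f$ is nowhere dense.

Each interval of level $n$ lies in an entry domain and contains at least two intervals of level $n+1$. An orbit which enters $C_{n+1}$ visits every interval of level $n$ infinitely often, and never leaves their union. This proves the claims on $\OO_f$, except for the last. For that one, note that $T_{n+1}\le(a_{n+1}+b_{n+1})T_n$. So for a tempered type $T_n\eta_n^s\to0$ for every $s>0$.
\end{proof}

\section{The Critical Point of the Renormalizations}\label{critpts}

We need only a rough form of the estimates on the critical point in \cite{MW2,MW3}, but we need it for all $c$, $a$ and $b$. Put
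\[
 \Delta^-=a\log\frac\alpha{1-c},\qquad \Delta^+=b\log\frac\alpha c .
\]

\begin{lem}\label{flip}
For every $\eps>0$ there is $\delta>0$ such that the following holds for every $\delta$--tame map $g$, with $c'=\crit(\opR g)$. If $\Delta^+\ge(1+\eps)\Delta^-$, then $c'\ge1-\eps$. If $\Delta^-\ge(1+\eps)\Delta^+$, then $c'\le\eps$.
\end{lem}

\begin{proof}
By symmetry assume $c\le\frac12$. Define
\[
 D^-=1/D(\Psi_-h_+^a)(c),\qquad D^+=1/D(\Psi_+h_-^b)(c).
\]
Since $\nl(\opR g)\le\delta$, the image of $C^\pm$ under the first-return map has length $\asymp D^\pm|C^\pm|^\alpha$. This length lies between $|C^\pm|$ and $|C|$. Hence
\begin{equation}\label{DD}
 D^+/D^-\le K(1-c')^{-\alpha},\qquad D^-/D^+\le K(c')^{-\alpha}.
\end{equation}
Let $o(1)$ denote a quantity which tends to $0$ uniformly as $\delta\to0$. The formulas for $h_\pm$, Lemma~\ref{tame}(1) and \eqref{elast} give
\begin{align*}
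 -\log Dh_+(z_j)&=\log\tfrac\alpha{1-c}+o(1)+O(\lambda^jL),\\
 -\log Dh_-(y_j)&=\log\tfrac\alpha c+o(1)L+O(y_{j+1}/c).
\end{align*}
Also $\log D\Psi_\pm=O(L)$, and $L=o(1)\Delta^+$. Summing over $j$ gives
\[
 \log(D^+/D^-)=\Delta^+-\Delta^-+o(1)(\Delta^++\Delta^-).
\]
Since $\Delta^\pm\ge(\log\alpha)/\delta$, the lemma follows from \eqref{DD}.
\end{proof}

\begin{cor}\label{three}
Let $m_n\to\infty$ and $a_n/b_n\to1$. Then one of the following holds:
\begin{enumerate}
\item $c_n\to\frac12$;
\item $c_{2n}\to1$ and $c_{2n+1}\to0$;
\item $c_{2n}\to0$ and $c_{2n+1}\to1$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $|c_n-\frac12|\ge\eps$ for infinitely many $n$, where $0<\eps<\frac14$. If $n$ is large and $c_n\le\frac12-\eps$, then $c_{n+1}=1-o(1)$ by Lemma~\ref{flip}. Likewise $c_n\ge\frac12+\eps$ implies $c_{n+1}=o(1)$. Now use induction.
\end{proof}

\section{The Statistics of a Single Renormalization}\label{onelevel}

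Let $g$ be $\delta$--tame, and let $e(x)$ be the first-entry time to $C$. Let $N_j^-(x)$ and $N_j^+(x)$ count the points among $x,\dots,g^{j-1}(x)$ which lie to the left and to the right of $c$. This section is devoted to the following proposition.

\begin{prop}\label{lln}
There is a continuous function $\omega:[0,1]\to(0,1)$ with
\[
 \omega(1-c)=1-\omega(c),\qquad \omega(0)=\frac{\kappa_\alpha}{1+\kappa_\alpha},
\]
such that the following hold for all $\delta$--tame maps.
\begin{enumerate}
\item For every integer $N\ge1$,
\[
 \bigl|\{\min\{N_e^-,N_e^+\}<N\}\bigr|\le\frac{KN|C|}{L\min\{c,1-c\}} .
\]
\item $\int_0^1e(x)\,dx\le e^{K(a+b)L}$.
\item For every $\eps>0$ there is $K_\eps$ such that, if $\delta$ is small in terms of $\eps$, then for all $R\ge1$,
\[
 \bigl|\{x:|N_j^-(x)-\omega(c)j|>\eps j+R\text{ for some }j\le e(x)\}\bigr|\le K_\eps L/R .
\]
\end{enumerate}
\end{prop}

By symmetry we assume $c\le\frac12$ throughout the section.

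\subsection{Excursions}

Write $G=G^-=[p',p]$, where $p'=h_-(q)$, and let $J=(y_1,c)$. For $i=(k,d)$ with $1\le k\le a$ and $1\le d\le b$, put
\[
 h_i=h_-h_+^kh_-^{d-1}.
\]
By \eqref{comb}, $h_i$ maps $J$ into $J$. If $i\ne(a,1)$, it maps all of $(y_1,z_1)$ into $J$. We have
\begin{align*}
 g(G)&=\bigcup_{k=1}^ah_+^{k-1}(G^+)\cup\bigcup_{k=1}^{a-1}h_+^k(C),\\
 g(G^+)&=\bigcup_{d=1}^bh_-^{d-1}(G)\cup\bigcup_{d=2}^{b}h_-^{d-1}(C).
\end{align*}
So $G$ is tiled by the intervals $h_i(G)$, for all $i$, and the intervals $h_i(C)$, for $i\ne(a,1)$. A point in one of these makes an \emph{excursion}, with $k$ visits to the right and $d$ visits to the left. It then is back in $G$ or is \emph{absorbed} in $C$.

The intervals $h_i(G^+)$, $i\ne(a,1)$, lie in $G$ and cover almost every point at most twice. Indeed, those with $d=1$ have disjoint interiors, and $h_{k,d}(G^+)\subset h_{k,d-1}(G)$ for $d\ge2$.

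The \emph{initial stage} of an orbit is the part before it reaches $G\cup C$. It is described in the same way by
\[
 \tilde h_i=h_+^kh_-^{d-1},\qquad k\ge0,\quad d\ge1,\quad d\le b\text{ if }k\ge1 .
\]
The intervals $\tilde h_i(G\cup C)$ tile $(0,1)$, and the intervals $\tilde h_i(G^+)$ cover almost every point at most twice.

\subsection{Densities}

Write $h^*\rho=(\rho\circ h)\,Dh$, and put $\rho_i=h_i^*\rho$. Call a positive function $\rho$ \emph{$y$--monotone} if its domain lies to the right of $y$ and $(x-y)\rho(x)$ is nondecreasing. It is then $y'$--monotone to the right of $y'$, for every $y'\ge y$. Let $\mathcal K$ be the set of positive $C^2$ functions $\rho$ on $J$ which are $y_1$--monotone and have $\rho^{-1/2}$ concave. The first condition is the analogue, in a logarithmic coordinate, of the decreasing densities of Lasota and Yorke \cite{LY}. The second goes back to Misiurewicz \cite{Mi}.

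We start the orbits with the probability measure $\PP$ of density
\[
 \rho^0(x)=\tfrac12(1-x)^{-1/2}.
\]
Lebesgue measure is at most $2\PP$. Put $\tilde\rho_i=\tilde h_i^*\rho^0$.

\begin{lem}\label{cone}
Let $\rho\in\mathcal K$. Then $\rho_i$ and $\tilde\rho_i$ are $y_1$--monotone on $J$, and on $(y_1,z_1)$ where they are defined there. They belong to $\mathcal K$. They are $y_2$--monotone if $d<b$, and so is $\tilde\rho_i$ if $k=0$.
\end{lem}

\begin{proof}
Concavity is preserved because $Sh_\pm\ge0$. Monotonicity rests on two claims.

\emph{Claim 1. If $\rho$ is $h_-(y)$--monotone, then $(x-y)(1-x)^{\beta/4}h_-^*\rho(x)$ is nondecreasing.}

Let $r(\zeta)=-|\zeta|^{1/\alpha}$, let $\zeta_0<\zeta<0$, and put $z=\log(\zeta_0/\zeta)$. Then
\[
 \frac d{d\zeta}\log\frac{(\zeta-\zeta_0)Dr(\zeta)}{r(\zeta)-r(\zeta_0)}
 =\frac1{|\zeta|}\Bigl(\beta+\frac1{e^z-1}-\frac{1/\alpha}{e^{z/\alpha}-1}\Bigr)\ge\frac\beta{2|\zeta|}.
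\]
The inequality holds because $\frac z{e^z-1}+\frac z2=\frac z2\coth\frac z2$ is increasing. Since $h_-=c+r\circ\Psi_-$, estimate \eqref{slope} gives
\[
 \frac d{dx}\log\frac{(x-y)Dh_-(x)}{h_-(x)-h_-(y)}\ge\frac\beta{2(u-x)}-3\delta\ge\frac\beta{4(1-x)} .
\]
Claim 1 follows.

\emph{Claim 2. If $(x-c)(1-x)^{\beta/4}\rho(x)$ is nondecreasing to the right of $c$, then $(h_+^k)^*\rho$ is $w$--monotone for every $k\ge1$.}

Let $x_j=h_+^j(x)$ and $x_j'=Dh_+^j(x)$. Put $E(x)=(x-w)Dh_+(x)/(h_+(x)-c)$. Then
\[
 (x-w)\,(h_+^k)^*\rho(x)=(x_k-c)\rho(x_k)\prod_{j=0}^{k-1}E(x_j)\prod_{j=1}^{k-1}\frac{x_j-c}{x_j-w}.
\]
The last product is increasing, and $D\log E\ge-2\delta$ by \eqref{slope}. So the logarithmic derivative of the whole expression is at least
\begin{equation}\label{surplus}
 \frac\beta4\,\frac{x_k'}{1-x_k}-2\delta\sum_{j<k}x_j' .
\end{equation}
By \eqref{slope} we have $Nh_+\le-\beta/2$. Integrating from $x$ to $1$ gives
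\[
 \frac{Dh_+(x)}{1-h_+(x)}\ge\frac{\beta/2}{1-e^{-\beta(1-x)/2}}\ge\frac1{1-x}+\frac\beta4 .
\]
Telescoping yields $x_k'/(1-x_k)\ge\frac\beta4\sum_{j<k}x_j'$. So \eqref{surplus} is nonnegative if $\delta\le\beta^2/32$. This proves Claim 2.

Claim 1 with $y=c$, followed by Claim 2, shows that $(h_-h_+^k)^*\rho$ is $w$--monotone. Hence it is $y_b$--monotone. Using Claim 1 another $d-1$ times, we find that $\rho_i$ is $y_{b-d+1}$--monotone. The density $\rho^0$ satisfies the hypothesis of Claim 2, so the same holds for $\tilde\rho_i$ if $k\ge1$. If $k=0$, apply Claim 1 with $y=0$.
\end{proof}

Let $\nu$ be the measure $dx/(Lx)$ on $G$. Its density belongs to $\mathcal K$, and $\nu(G)\le K$. For $\rho\in\mathcal K$ put
\[
 V^+(\rho)=Lc\,\rho(p),\qquad V^-(\rho)=Ly_1\,\rho(p'),\qquad V=V^++\eta V^-,
\]
where $\eta=\eta(\alpha)>0$ is chosen in the next proof.

\begin{lem}\label{LY}
There is $\lambda_1=\lambda_1(\alpha)<1$ such that, for every $\rho\in\mathcal K$:
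\begin{enumerate}
\item $\sum_{i\ne(a,1)}\rho_i\le\frac K{cL}\int_G\rho$ on $[p,\bar c]$;
\item $\rho\,dx\le KV(\rho)\,\nu$ on $G$;
\item $\sum_iV(\rho_i)\le\lambda_1V(\rho)+K\int_G\rho$.
\end{enumerate}
Moreover, $\sum_i\tilde\rho_i\le\frac K{cL}$ on $[p,\bar c]$, and $\sum_iV(\tilde\rho_i)\le K$.
\end{lem}

\begin{proof}
(1) Let $x\in[p,\bar c]$ and $i\ne(a,1)$. By monotonicity and Lemma~\ref{tame}(3),
\[
 \int_{h_i(G^+)}\rho\ \ge\ (x-y_1)\rho_i(x)\int_{\bar c}^{h_+(p)}\frac{ds}{s-y_1}\ \ge\ \gamma cL\,\rho_i(x).
\]
Sum over $i$, using that the intervals $h_i(G^+)$ overlap at most twice.

(2) Fix $x_*=(1+\gamma)y_1\le p$. On $[x_*,p]$ monotonicity gives $x\rho(x)\le Kc\rho(p)$. On $[p',x_*]$, if this interval is not empty, concavity gives $\rho\le\max\{\rho(p'),\rho(x_*)\}$.

(3) The map $h_{a,1}$ fixes $p$, and $h_{1,b}$ fixes $p'$. Their derivatives there are the reciprocals of the multipliers of $\opR g$ at $0$ and $1$. Each branch of $\opR g$ covers its own domain, and $\nl(\opR g)\le\delta$. So these derivatives are at most $e^\delta/\alpha\le\lambda_0:=\frac12(1+1/\alpha)$. With (1),
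\begin{equation}\label{Vplus}
 \sum_iV^+(\rho_i)\le\lambda_0V^+(\rho)+K\int_G\rho .
\end{equation}
For $V^-$ there are three kinds of terms.
\begin{itemize}
\item If $d<b$, then $\rho_i$ is $y_2$--monotone and $p'-y_2\ge\gamma y_1$. So $V^-(\rho_i)\le KV^+(\rho_i)$.
\item If $i=(1,b)$, then $V^-(\rho_i)\le\lambda_0V^-(\rho)$.
\item If $d=b$ and $k\ge2$, write $h_i=h_{k-1,1}\circ(h_+h_-^{b-1})$. The map $h_+h_-^{b-1}$ sends $p'$ to $q$, with derivative at most $\lambda_0/Dh_-(q)\le Kc/y_1$. So $V^-(\rho_i)\le KLc\,\rho_{k-1,1}(q)$. By (1), these terms add up to at most $K\int_G\rho$.
\end{itemize}
Hence
\[
 \sum_iV^-(\rho_i)\le\lambda_0V^-(\rho)+K\sum_iV^+(\rho_i)+K\int_G\rho .
\]
Together with \eqref{Vplus} this gives (3), once $(1+\eta K)\lambda_0<1$.

The proofs for $\tilde\rho_i$ are the same, except that the terms with $\lambda_0$ do not occur. For $d=b$ and $k\ge1$ use $\tilde h_i=\tilde h_{k-1,1}\circ(h_+h_-^{b-1})$.
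\end{proof}

\begin{lem}\label{tails}
The length $k+d$ of the first excursion satisfies $\nu\{k+d>j\}\le Ke^{-\gamma j}$. The length of the initial stage has $\PP$--mean at most $KL$.
\end{lem}

\begin{proof}
If $k>j$, then $g(x)>z_j\ge c^{\lambda^j}$, so $\chi_-(g(x)/u)\ge e^{-\zeta}$ with $\zeta=2\lambda^jL$. Hence
\[
 \log(c/x)\le-\log\bigl(1-(1-e^{-\zeta})^{1/\alpha}\bigr)\le K(\zeta+\zeta^{1/\alpha}),
\]
and $\nu\{k>j\}\le K\lambda^{j/\alpha}$.

If $d>j$, then the last visit to the right lies in $(q,h_+(y_{j-1}))$. This interval has length at most $Kc^{\gamma j}$. For $j\ge K$ it therefore lies in $[q,\bar c]$ and has length at most $ce^{-\gamma j}$. Let $\rho$ be the density of $\nu$. The density of the last visit to the right is $h_-^*\rho+\sum_{k<a}\rho_{k,1}$. On $[q,\bar c]$ it is at most $K/(cL)$, by Lemma~\ref{tame}(2) and Lemma~\ref{LY}(1). So $\nu\{d>j\}\le Ke^{-\gamma j}$.

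For the initial stage, $\PP\{k>j\}\le(1-z_j)^{1/2}\le(\lambda^jL)^{1/2}$. If $k=0$ and $d>j$, then $x<y_{j-1}$. If $k\ge1$, then $d$ is estimated as above, using the bound on $\sum\tilde\rho_i$.
\end{proof}

\subsection{The limiting systems}

Let $(k_n,d_n)$ describe the $n$th excursion, with $k_n=d_n=0$ after absorption.

\begin{lem}\label{limit}
For every $c_*\in[0,\frac12]$ there is $\omega(c_*)\in(0,1)$ with the following property. Put $\phi_n=(1-\omega(c_*))d_n-\omega(c_*)k_n$. For every $\eps>0$ and every sufficiently large $m$,
\[
 \int_G|\phi_1+\dots+\phi_m|^2\,d\nu\le\eps^2m^2,
\]
provided that $\delta$ and $|c-c_*|$ are small in terms of $c_*$, $\eps$ and $m$. For $c_*>0$, the number $\omega(c_*)$ is the almost sure frequency of visits to $[0,c_*)$ under $Q_{c_*}$. Furthermore $\omega(0)=\kappa_\alpha/(1+\kappa_\alpha)$.
\end{lem}

\begin{proof}
By Lemma~\ref{LY}(2) and (3), the image of $\nu$ after any number of excursions is at most $K\nu$ on $G$. By Lemma~\ref{tails}, all the $k_n+d_n$ have uniformly exponential tails. So it is enough to prove two things. First, the finite-dimensional distributions of $(k_n,d_n)$ converge as $\delta\to0$ and $c\to c_*$. Second, in the limit $m^{-1}\sum_{n\le m}(k_n,d_n)$ converges almost surely to a constant $(\bar k,\bar d)$. Indeed, we then set $\omega(c_*)=\bar d/(\bar k+\bar d)$, and the uniform tails give convergence of second moments in both limits.

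Let $c_*>0$. By Lemma~\ref{tame}(1), $u\to1$ and $w\to0$. So each $h_i$ converges to the corresponding inverse branch of the first-return map of $Q_{c_*}$ to its interval $J$. The limit branches are indexed by all $k,d\ge1$, and their images tile $J$. They extend to maps $(0,1)\to J$ with nonnegative Schwarzian derivative. Hence they contract the hyperbolic metric of $(0,1)$ uniformly, and their compositions have bounded distortion on $J$. An expanding map with full branches and bounded distortion has an ergodic invariant probability measure whose density is bounded above and below \cite[Chapter V]{MS}. Now apply the Ergodic Theorem.

Let $c_*=0$, and use the coordinate $\xi=\log(c/x)/L$. Then $\nu=d\xi$. By Lemma~\ref{tame}, $\log(1/u)=o(L)$ and $\log(1/w)/L\to\infty$. So $G$ converges to $[0,1]$. In the coordinate $s=\xi+1=\log(1/x)/L$, the maps $h_-$ and $h_+$ converge to
\[
 s\mapsto s+1\qquad\text{and}\qquad s\mapsto\min\{1,s/\alpha\},
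\]
uniformly on compact subsets of $(0,\infty)$. Therefore $h_{k,d}$ converges uniformly to
\[
 \xi\mapsto\alpha^{-k}\min\{\alpha,\xi+d\}.
\]
It follows that the set where the first $m$ excursions are prescribed converges to the set of $\xi\in[0,1]$ whose greedy expansion in base $\alpha$ begins with
\[
 0^{k_1-1}d_1\;0^{k_2-1}d_2\cdots0^{k_m-1}d_m .
\]
It shrinks to a point if this word is not admissible. The map $\xi\mapsto\alpha\xi\bmod1$ has an ergodic invariant probability measure equivalent to Lebesgue measure \cite{R,P}. So $\bar k$ and $\bar d$ exist, and $\bar d/\bar k$ is the mean digit $\kappa_\alpha$.
\end{proof}

\subsection{Proof of Proposition~\ref{lln}}

Let $\mathcal F_n$ be the $\sigma$--algebra which records the initial stage and the first $n$ excursions, including whether the orbit has been absorbed. On an atom without absorption, the position in $G$ has conditional density $\rho/\int_G\rho$. Here $\rho\in\mathcal K$, by Lemma~\ref{cone}. Put $V_n=V(\rho)/\int_G\rho$ on such an atom, and $V_n=0$ after absorption. By Lemma~\ref{LY}, the conditional law of the position is at most $KV_n\nu$, and
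\begin{equation}\label{drift}
 \EE V_0\le K,\qquad \EE(V_{n+1}\mid\mathcal F_n)\le\lambda_1V_n+K,\qquad \EE V_n\le K .
\end{equation}

(1) By Lemma~\ref{LY}, the conditional probability of absorption is at most $K|C|/(cL)$ in the initial stage and in each excursion. Every excursion visits both sides of $c$.

(2) The distance from $G$ to $\partial J$ is at least $\gamma c\min|C^\pm|$. By concavity and Lemma~\ref{tame}(4), every $\rho\in\mathcal K$ varies on $G$ by a factor of at most $e^{K(a+b)L}$. Also $|h_{1,1}(C)|\ge\gamma c^2|C|$. So each excursion ends in $C$ with conditional probability at least $e^{-K(a+b)L}$. Excursions have length at most $a+b$, and the initial stage is covered by Lemma~\ref{tails}.

(3) Fix $c_*$ and $\eps\in(0,1)$. Take $m$ from Lemma~\ref{limit}, with $\lambda_1^m\le\frac14$, and let $\delta$ and $|c-c_*|$ be small. Group the excursions into blocks of $m$. For $l\ge0$ put
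\[
 X_l=\phi_{lm+1}+\dots+\phi_{(l+1)m},\qquad W_l=\sqrt{V_{lm}},\qquad \mathcal G_l=\mathcal F_{lm}.
\]
For a suitable $K_1=K_1(\alpha)$ we have $\EE(X_l^2\mid\mathcal G_l)\le(K_1\eps mW_l)^2$. By \eqref{drift} and Jensen's inequality, $\EE(W_{l+1}\mid\mathcal G_l)\le\frac12W_l+K$. So the variables
\[
 Z_l=\frac{|X_l|}{K_1\eps m}+2W_{l+1}
\]
satisfy $\EE(Z_l\mid\mathcal G_l)\le2W_l+K$ and $\EE Z_l^2\le K$. Let $S_n$ be the martingale $\sum_{l<n}(Z_l-\EE(Z_l\mid\mathcal G_l))$. The terms $W_l$ telescope, and we obtain
\[
 \frac1{K_1\eps m}\sum_{l<n}|X_l|\le S_n+2W_0+Kn .
\]

We discard four events.
\begin{itemize}
\item $S_n>n+R$ for some $n$. By the H\'ajek--R\'enyi inequality for martingales, this has probability at most $\sum_{n\ge1}K(n+R)^{-2}\le K/R$.
\item $W_0>R$. This has probability at most $K/R$.
\item For some $l$, block $l$ takes more than $\eps(l+R)$ iterates. The second moment of its length is at most $Km^2$, so this has probability at most $Km^2/(\eps^2R)$.
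\item The initial stage takes more than $R$ iterates. This has probability at most $KL/R$.
\end{itemize}
If a time $j\le e$ falls in block $n$, then $nm\le j$. So outside these events, for all $j\le e$,
\begin{equation}\label{local}
 |N_j^--\omega(c_*)j|\le K\eps j+KmR .
\end{equation}

It remains to replace $\omega(c_*)$ by $\omega(c)$. The proof of \eqref{local} also applies to $g=Q_c$, with $a=b=\infty$ and $C=\{c\}$. In that case there is no absorption, and the exceptional terms with $k=a$ or $d=b$ are absent. Letting $j\to\infty$ in \eqref{local} gives $|\omega(c)-\omega(c_*)|\le K\eps$ for $c$ near $c_*$. So $\omega$ is continuous on $[0,\frac12]$. Since $Q_{1/2}$ is symmetric, $\omega(\frac12)=\frac12$, and $\omega$ extends to $[0,1]$ by $\omega(1-c)=1-\omega(c)$. Finally, cover $[0,\frac12]$ by finitely many of the neighborhoods on which \eqref{local} holds, and rename $\eps$ and $R$.\qed

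\section{The Construction of the Examples}\label{construc}

\subsection{The empirical measures}

Suppose that $\OO_f$ carries two ergodic measures. Define $\tau_n>0$ and $\theta_n\in(0,1)$ by
\begin{equation}\label{theta}
 \tau_n=\Bigl(\frac{T_n^+}{T_n^-}\Bigr)^{(-1)^n},\qquad
 \frac{\theta_n}{1-\theta_n}=\Bigl(\frac{1-\omega(c_n)}{\omega(c_n)}\Bigr)^{(-1)^n}\tau_n .
\end{equation}
Between the times $t_n$ and $t_{n+1}$ a typical orbit follows $\mu_{\theta_n}$, in the following sense.

\begin{thm}\label{formula}
Let $f$ be any Lorenz map of tempered type with two ergodic measures on $\OO_f$. For almost every $x$,
\[
 \|\mathcal E_t(x)-\mu_{\bar\theta(t)}\|\to0,\qquad\text{where}\quad
 \bar\theta(t)=\frac1t\sum_{n\ge0}\theta_n\,\bigl|[t_n,t_{n+1})\cap[0,t)\bigr| .
\]
Moreover, $\max\{2^n,e^{\gamma m_n}\}\le t_n(x)\le\exp(T_n^3)$ for all large $n$.
\end{thm}

\begin{proof}
Let $L_n=-\log\min\{c_n,1-c_n\}$, and fix $\gamma$ as in Proposition~\ref{real}. By Proposition~\ref{attractor}, for large $n$ the law of $f^{t_n}(x)$ is at most twice normalized Lebesgue measure on $C_n$. Fix a small $\eps>0$. Apply Proposition~\ref{lln} to $\opR^nf$ and the point $f^{t_n}(x)$, with
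\[
 N=\lceil L_ne^{\gamma m_{n+1}/2}\rceil,\qquad R=R_n=L_ne^{\gamma m_n/4}.
\]
The type is tempered, so the exceptional probabilities are summable. By the Borel--Cantelli Lemma, for almost every $x$ and all large $n$,
\begin{gather}
 L_ne^{\gamma m_{n+1}/2}\,T_n\le t_{n+1}-t_n\le n^2T_ne^{K(a_{n+1}+b_{n+1})L_n},\label{times}\\
 |N_j^--\omega(c_n)j|\le\eps j+R_n\quad\text{up to the entry to }C_{n+1}.\label{counts}
\end{gather}
By \eqref{crude}, $L_n/T_n$ is bounded, and $a_{n+1}+b_{n+1}\le T_{n+1}$. So \eqref{times} gives the bounds on $t_n$.

By Lemma~\ref{tame}(4), $L_n\le K(a_n+b_n)L_{n-1}$. Hence
\begin{equation}\label{transient}
 \frac{R_nT_n}{t_n-t_{n-1}}\le K(a_n+b_n)^2e^{-\gamma m_n/4}\to0 .
\end{equation}
Define
\[
 \bar T_n=\omega(c_n)T_n^-+(1-\omega(c_n))T_n^+,\qquad
 \hat\mu_n=\frac{\omega(c_n)T_n^-\mu_n^-+(1-\omega(c_n))T_n^+\mu_n^+}{\bar T_n}.
\]
Since $\omega$ is bounded away from $0$ and $1$, we have $\bar T_n\asymp T_n$. By Lemma~\ref{measures}, $\|\hat\mu_n-\mu_{\theta_n}\|\to0$.

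Let $t_n\le t\le t_{n+1}$, and let $j$ be the number of returns to $C_n$ completed between $t_n$ and $t$. For large $n$, \eqref{block} and \eqref{counts} give
\[
 \Bigl\|\sum_{t_n\le i<t}\delta_{f^i(x)}-j\bar T_n\hat\mu_n\Bigr\|\le K(\eps j+R_n)T_n .
\]
Comparing total masses, we get $|t-t_n-j\bar T_n|\le K(\eps j+R_n)T_n$. As $\eps$ is small, it follows that
\[
 \Bigl\|\sum_{t_n\le i<t}\delta_{f^i(x)}-(t-t_n)\mu_{\theta_n}\Bigr\|\le K\eps(t-t_n)+KR_nT_n .
\]
Add these estimates over the levels up to $n$. By \eqref{transient}, $\sum_{k\le n}R_kT_k=o(t_n)$. So $\limsup\|\mathcal E_t(x)-\mu_{\bar\theta(t)}\|\le K\eps$. Let $\eps\to0$ along a sequence.
\end{proof}

\begin{cor}\label{hull}
Let $f$ be as in Theorem~\ref{formula}, and let
\[
 \Theta=[\liminf\theta_n,\limsup\theta_n].
\]
Then $\Acc(x)\subset\{\mu_\theta:\theta\in\Theta\}$ for almost every $x$. Equality holds in each of the following cases.
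\begin{enumerate}
\item $m_{n+1}\ge T_n^4$ for all large $n$.
\item For each endpoint of $\Theta$ there are $p_j\to\infty$ and $q_j$, with $2^{q_j}\ge j\exp(T_{p_j}^3)$, such that $\theta_n$ tends to that endpoint uniformly for $p_j\le n\le q_j$.
\end{enumerate}
\end{cor}

\begin{proof}
The inclusion is immediate from Theorem~\ref{formula}. In the first case $t_{n+1}/t_n\to\infty$, and in the second $t_{q_j}/t_{p_j}\to\infty$. So $\bar\theta(t)$ accumulates at both endpoints of $\Theta$. The set $\Acc(x)$ is connected.
\end{proof}

Suppose that there are two ergodic measures and that $a_n/b_n\to1$. Then $\sum1/m_n<\infty$ by Lemma~\ref{measures}, so the type is tempered. By Corollary~\ref{three}, \eqref{theta} and the values of $\omega$ at $0$, $\frac12$ and $1$,
\begin{equation}\label{kappa}
 \frac{\theta_n}{1-\theta_n}=(1+o(1))\,\kappa\,\tau_n,\qquad
 \kappa=\begin{cases}1&\text{if }c_n\to\frac12,\\ \kappa_\alpha&\text{if }c_{2n}\to1,\\ 1/\kappa_\alpha&\text{if }c_{2n}\to0.\end{cases}
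\end{equation}
Apart from the choice among these three constants, the $\theta_n$ are thus determined asymptotically by the combinatorics.

\begin{proof}[Proof of the Theorem on Topological Classes]
(1) Here $T_n^-=T_n^+$, so $\eps_n^\pm=1/(1+a_{n+1})$ and $\tau_n=1$. There are two ergodic measures by Lemma~\ref{measures}. Apply \eqref{kappa} and Corollary~\ref{hull}.

(2) The type is tempered. We have
\[
 T_n\le2\prod_{k\le n}(1+a_k)\le4\cdot2^{2\cdot10^{n+1}/9},
\]
so $m_{n+1}\ge T_n^4$ for $n\ge1$. Since $\eps_n^\pm\le T_n/m_{n+1}$, there are two ergodic measures. Moreover,
\[
 \frac{T_{n+1}^-}{T_{n+1}^+}\ge\frac{a_{n+1}}{b_{n+1}T_n}=\frac{m_{n+1}}{T_n}\to\infty .
\]
As $\omega$ is bounded away from $0$ and $1$, we get $\theta_{2n}\to0$ and $\theta_{2n+1}\to1$. Apply Corollary~\ref{hull}(1).
\end{proof}

\subsection{Proof of the Main Theorem}

Fix a set of Lorenz maps which satisfies (F1) and (F2). We construct a type such that every map of this type in the set has the required properties. The first $n_0\ge1$ pairs $(a_n,b_n)$ may be chosen arbitrarily.

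\emph{Step 1: forcing the critical points to degenerate.} Choose $\eps\in(0,\frac14)$ with
\[
 \log\frac\alpha\eps\ge4\log\frac\alpha{1-\eps},
\]
and take $\delta$ from Lemma~\ref{flip}. By Proposition~\ref{real} there is $N$ with the following property. If $m_n\ge N$ for all $n>n_0$, then $\opR^nf$ is $\delta$--tame for all $n\ge n_0+2$, for every $f$ in the set which has that type. All our choices will satisfy $m_n\ge N$.

Take an even $n_1\ge n_0+3$, and put $(a_n,b_n)=(N,N)$ for $n_0<n<n_1$. By \eqref{crude}, $c_{n_1-1}$ is bounded away from $0$ and $1$, uniformly in $f$. So we can take $a_{n_1}=N$, and $b_{n_1}$ so large that $\Delta^+\ge2\Delta^-$ for $\opR^{n_1-1}f$. Then $c_{n_1}\ge1-\eps$.

All later pairs will satisfy $\frac12\le a_n/b_n\le2$. By Lemma~\ref{flip} and the choice of $\eps$, for $n\ge n_1$ we then have $c_n\ge1-\eps$ if $n$ is even, and $c_n\le\eps$ if $n$ is odd. We will also arrange that $a_n/b_n\to1$. So \eqref{kappa} will hold with $\kappa=\kappa_\alpha$.

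\emph{Step 2: steering the return times.} Put $\ell_n=\log\tau_n$ and $(a,b)=(a_{n+1},b_{n+1})$. The recursion for the return times reads
\[
 \tau_{n+1}=\frac{1+a\tau_n}{\tau_n+b}\quad(n\text{ even}),\qquad
 \tau_{n+1}=\frac{1+b\tau_n}{\tau_n+a}\quad(n\text{ odd}).
\]
So $|\ell_{n+1}|\le|\ell_n|$ if $a=b$. If $\frac12M_{n+1}\le a,b\le M_{n+1}$, then
\begin{equation}\label{step}
 \bigl|\ell_{n+1}-\ell_n-(-1)^n\log(a/b)\bigr|\le2e^{|\ell_n|}/M_{n+1}.
\end{equation}
Choose $\Gamma_n$ increasing to $\infty$ with $\sum e^{\Gamma_n}/M_{n+1}<\infty$. For instance, take $e^{\Gamma_n}=(\sum_{k>n}1/M_k)^{-1/2}$. Choose $n_2>n_1$ with $\Gamma_{n_2}\ge|\ell_{n_1}|$, and such that
\[
 M_{n+1}\ge2N,\qquad 5e^{\Gamma_n}/M_{n+1}\le\tfrac14\qquad\text{for all }n\ge n_2 .
\]
Put $(a_n,b_n)=(N,N)$ for $n_1<n\le n_2$. Then $|\ell_{n_2}|\le\Gamma_{n_2}$.

For $n\ge n_2$ we let $\ell_n$ follow a target sequence $\sigma_n$. It is chosen in Step 3 and satisfies
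\[
 \sigma_{n_2}=\ell_{n_2},\qquad |\sigma_n|\le\Gamma_n,\qquad |\sigma_{n+1}-\sigma_n|\le\tfrac14,\qquad \sigma_{n+1}-\sigma_n\to0 .
\]
Suppose $|\ell_n-\sigma_n|\le\frac14$. Then $|\sigma_{n+1}-\ell_n|\le\frac12<\log2$. So we can choose $a$ and $b$ with $\max\{a,b\}=M_{n+1}$, $\min\{a,b\}\ge\frac12M_{n+1}$, and
\[
 \bigl|(-1)^n\log(a/b)-(\sigma_{n+1}-\ell_n)\bigr|\le2/M_{n+1}.
\]
By \eqref{step},
\[
 |\ell_{n+1}-\sigma_{n+1}|\le5e^{\Gamma_n}/M_{n+1}\le\tfrac14,
\]
and the induction continues. It follows that $\ell_n-\sigma_n\to0$ and $a_n/b_n\to1$. Moreover $\eps_n^\pm\le2e^{|\ell_n|}/M_{n+1}$ is summable. So there are two ergodic measures, and the type is tempered.

\emph{Step 3: the target.} Let $S^-\le S^+$ in $[-\infty,\infty]$ be the values of
\[
 \log\frac\theta{1-\theta}-\log\kappa_\alpha
\]
at the endpoints of $\Theta$. Choose real numbers $S_j$ with $S_{2j}\to S^-$ and $S_{2j+1}\to S^+$. The sequence $\sigma_n$ is built in stages $j=1,2,\dots$, simultaneously with the type. Stage $j$ has three parts.
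\begin{enumerate}
\item Keep $\sigma_n$ constant until $\Gamma_n\ge|S_j|$.
\item Move $\sigma_n$ monotonically to $S_j$, in steps of at most $1/(4j)$. Let $p_j$ be the level at which it arrives. At this point $T_{p_j}$ is known.
\item Keep $\sigma_n=S_j$ up to a level $q_j>p_j$ with $2^{q_j}\ge j\exp(T_{p_j}^3)$.
\end{enumerate}
Then $\liminf\sigma_n=S^-$ and $\limsup\sigma_n=S^+$.

By (F1) the set contains a map $f$ of the resulting type. Proposition~\ref{attractor} and Lemma~\ref{measures} give statement (1) of the theorem. By \eqref{kappa}, $[\liminf\theta_n,\limsup\theta_n]=\Theta$. Corollary~\ref{hull}(2), applied along the even and the odd stages, gives statement (2).

Finally, $\max\{a_n,b_n\}=M_n$ for all large $n$. We may repeat the construction with $M_n$ replaced by $M_n-1$ on an arbitrary set of large indices. This produces uncountably many different types, and hence uncountably many maps.\qed

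\begin{rem}
Consider any other Lorenz map of the constructed type, in any family and of any exponent. By \eqref{kappa} and Corollary~\ref{hull}, its interval differs from $\Theta$ only in that the odds $\theta/(1-\theta)$ are multiplied by a constant. So if $\Theta$ is a point, every map of this type has a physical measure. If $\Theta$ is not a point, none of them does. If $\Theta=[0,1]$, all of them oscillate through every invariant measure of the attractor.
\end{rem}

\end{document}
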